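# Holomorphic $(n-1)$-forms on $n$-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth projective $n$-fold with $k\ge 2$ everywhere independent holomorphic $(n-1)$-forms is shown to have Kodaira dimension at most $n-k$. The bound is sharp, and it is the bound that Luo and Zhang conjectured for 1-forms.

## §1 Introduction

Let $X$ be a smooth complex projective variety of dimension $n$. Call a vector space of sections of a vector bundle *zero-free* if none of its nonzero members vanishes anywhere. Luo and Zhang [LZ] asked what the zeros of holomorphic forms say about the birational type of $X$. Consider the following statement, for $1\le k\le n$.

**Statement $(p,k)$.** If $H^0(X,\Omega_X^p)$ contains a zero-free subspace of dimension $k$, then $\kappa(X)\le n-k$.

Following [Z], they conjectured it for $p=1$ and proved that case for threefolds. After work of Hacon and Kovács [HK], Popa and Schnell [PS] proved it for $p=1$ in every dimension. For 1-forms there are now also structure theorems [CCH], [HWZ], [P], and counterexamples to the expected topological characterization [CKSW].

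For forms of higher degree the picture has been negative. Campana and Peternell [CP] found threefolds of general type with a nowhere vanishing 2-form. Accordingly the result on 2-forms in [LZ] requires a canonical twist, and [HS] notes that the Kodaira dimension does not obstruct such forms. For $2\le p\le n-2$, Statement $(p,k)$ fails for every $k$ by a dimension count (Example 4.1). For $p=n$ it is trivial. This leaves $p=n-1$, the degree of the Campana–Peternell example.

We show that in this degree the failure is confined to $k=1$.

**Theorem 1.** *Suppose $\kappa(X)\ge0$ and $H^0(X,\Omega_X^{n-1})$ contains a zero-free subspace of dimension $k\ge2$. Then $K_X$ is nef, and*
$$c_1(X)^{n-k+2}=0,\qquad c_1(X)^{n-k}c_2(X)=0$$
*in real cohomology. In particular, on a variety of general type every pencil of $(n-1)$-forms has a member with a zero.*

**Theorem 2.** *If $H^0(X,\Omega_X^{n-1})$ contains a zero-free subspace of dimension $k\ge2$, then $\kappa(X)\le n-k$. Equality occurs for all $2\le k\le n$.*

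No conjecture of the minimal model program is assumed. The proof in [PS] takes place on the Albanese variety, and no such map is supplied by $(n-1)$-forms. We start instead from the idea in [LZ, §4] of treating the form as a twisted vector field and applying Bott's theory [Bo]. Several such fields need not span an integrable distribution, so we use the tautological foliation on $X\times\mathbb P^{k-1}$. This gives Theorem 1, which misses the sharp bound by one. To gain the last unit we construct a zero, using the automorphism groups of the fibers of the Iitaka fibration.

For $k=1$ and odd $n$, Statement $(n-1,1)$ is false. So the only undecided instance of Statement $(p,k)$ is that of a single $(n-1)$-form with $n\ge4$ even. We have not been able to settle it in general, but we prove:

**Theorem 3.** *Let $X$ be of general type and of even dimension $n$. Assume that $\Omega_X^1$ is nef, or that $n=4$ and $X$ has Picard number one. Then every holomorphic $(n-1)$-form on $X$ has a zero.*

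## §2 Proof of Theorem 1

For a line bundle $L$, an *$L$-vector field* is a $\mathbb C$-linear derivation $\mathcal O_X\to L$. On a smooth variety this is a section of $T_X\otimes L$. Since $\Omega_X^{n-1}\cong T_X\otimes K_X$, an $(n-1)$-form is a $K_X$-vector field.

We allow orbifolds in the next result, because its case $k=2$ is needed for them in §3.

**Proposition 2.1.** *Let $X$ be a smooth projective variety, or more generally a smooth proper Deligne–Mumford stack, of dimension $n$. Let $V\subset H^0(X,T_X\otimes L)$ be zero-free of dimension $k\ge2$. Then $c_1(L)^{n-k+2}=0$ in Dolbeault cohomology. If $L=K_X$, then also $c_1(L)^{n-k}c_2(X)=0$.*

*Proof.* Let $P$ be the projective space of lines in $V$, and put $M=X\times P$. We suppress pullbacks, and write $\ell=c_1(L)$ and $t=c_1(\mathcal O_P(1))$. Because $V$ is zero-free, evaluation makes
$$\mathcal F=L^{-1}\otimes\mathcal O_P(-1)$$
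a subbundle of $T_X=T_{M/P}$. Put $N=T_X/\mathcal F$. The annihilator of $\mathcal F$ in $\Omega^1_M$ is $N^*\oplus\Omega_P^1$.

The Lie bracket defines a holomorphic partial connection on $N$ along $\mathcal F$. Extend it locally to holomorphic connections, and glue these by a partition of unity. In a holomorphic frame the resulting connection matrix $\theta$ has type $(1,0)$. Its contraction with a holomorphic section $\xi$ of $\mathcal F$ is holomorphic, so $\iota_\xi\bar\partial\theta=0$. The invariant polynomials in $\bar\partial\theta$ represent the characteristic classes of $N$. Hence every such class of degree $r$ comes from
$$H^r\bigl(M,\textstyle\bigwedge^r(N^*\oplus\Omega_P^1)\bigr)=\bigoplus_{j}H^r\bigl(M,\bigwedge^jN^*\otimes\Omega_P^{r-j}\bigr).$$
This decomposition is compatible with $\Omega_M^r=\bigoplus_j\Omega_X^j\otimes\Omega_P^{r-j}$.

We have $\operatorname{ch}(N)=\operatorname{ch}(T_X)-e^{-\ell-t}$. The component of $\operatorname{ch}_{j+1}(N)$ with values in $\Omega_X^j\otimes\Omega_P^1$ is therefore $(-1)^j\ell^jt/j!$. So for every $j\ge 0$,
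$$\ell^jt\ \text{ comes from }\ H^{j+1}\bigl(M,\textstyle\bigwedge^jN^*\otimes\Omega_P^1\bigr).\tag{1}$$

We claim that this group is zero for $j=n-k+2$. On a fiber $\{x\}\times P$ we have
$$N^*\cong\Omega_P^1(1)\oplus\mathcal O_P^{\oplus(n-k)}.$$
Thus $\bigwedge^{n-k+2}N^*$ restricts to a sum, possibly empty, of bundles $\Omega_P^i(i)$ with $i\ge2$. The Euler sequence gives
$$0\to\Omega_P^i(i)\otimes\Omega_P^1\to V^*\otimes\Omega_P^i(i-1)\to\Omega_P^i(i)\to0 .$$
The bundle $\Omega_P^i(b)$ has no cohomology when $0<b\le i$. Since $i\geq 2$, none of the three terms has any cohomology. So all direct images of $\bigwedge^{n-k+2}N^*\otimes\Omega^1_P$ on $X$ vanish, which proves the claim.

It follows that $\ell^{n-k+2}t=0$. As $k\ge2$ we have $t\ne0$, and the Künneth formula gives $\ell^{n-k+2}=0$.

Now let $L=K_X$. The component of $c_2(N)$ with values in $\Omega_X^2$ is
$$c_2(X)+c_1(X)\ell+\ell^2=c_2(X),$$
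and it comes from $H^2(M,\bigwedge^2N^*)$. Multiply it by (1) with $j=n-k$. The product $\ell^{n-k}c_2(X)t$ comes from the group just shown to vanish. ∎

**Lemma 2.2.** *If $\kappa(X)\ge0$ and $X$ has a nowhere vanishing $(n-1)$-form, then $K_X$ is nef.*

*Proof.* The form defines a regular foliation by curves with tangent bundle $K_X^{-1}$. If the tangent bundle of a regular foliation is ample on some complete curve, then all its leaves are compact and rationally connected. This is the theorem of Bogomolov and McQuillan; see [KST, Theorems 1 and 2]. So a curve of negative canonical degree would force $X$ to be covered by rational curves of canonical degree $-2$. That contradicts $\kappa(X)\ge0$. ∎

*Proof of Theorem 1.* Apply Lemma 2.2, and Proposition 2.1 with $L=K_X$. By Hodge theory, vanishing of these classes in Dolbeault cohomology implies vanishing in real cohomology. For $k=2$ we find that $K_X$ is nef with $K_X^n=0$, so $X$ is not of general type. ∎

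## §3 Proof of Theorem 2

We use the following standard facts about a vector field $\xi$ on a complex scheme of finite type.

- It is tangent to the reduced subscheme, to each irreducible component, and to the singular locus of a variety [S].
- It lifts to étale covers.
- It lifts to the canonical resolution of a variety [BM]. Indeed, that resolution is a composite of blow-ups whose centers are preserved by local analytic isomorphisms, and hence by the flow of $\xi$.

These statements are local, so they apply to $L$-vector fields too. A point $x$ is a *zero* of $\xi$ if $\xi(\mathcal O_x)\subset\mathfrak m_x$. Vector fields $\eta$ and $\xi$ are *$\pi$-related* if $\eta\circ\pi^*=\pi^*\circ\xi$. In that case $\pi$ maps zeros of $\eta$ to zeros of $\xi$.

The first two lemmas lift zeros in the opposite direction. They are versions of familiar fixed point arguments; compare [CL] and [KS].

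**Lemma 3.1.** *Let $\pi:Z\to W$ be a projective surjective morphism of varieties. Let $\eta,\xi$ be $\pi$-related vector fields, and let $w$ be a zero of $\xi$. Suppose that some $\pi$-ample line bundle $H$ has a $\mathbb C$-linear endomorphism $D$ with $D(fs)=\eta(f)s+fD(s)$. Then $\eta$ has a zero over $w$.*

*Proof.* The scheme-theoretic fiber $\Phi$ over $w$ is preserved by $\eta$. So $D$ acts on the finite-dimensional space $H^0(\Phi,H^r)$. For large $r$ this space embeds $\Phi$ in a projective space, and $\eta|_\Phi$ is induced by a one-parameter group of projective transformations preserving $\Phi$. The Zariski closure of that group is connected, linear and commutative. By Borel's theorem it has a fixed point on $\Phi$. ∎

**Lemma 3.2.** *Let $\pi:Z\to W$ be a projective surjective morphism of irreducible quasi-projective varieties. Assume that $Z$ is smooth and that the general fiber is rationally connected, possibly a point. If $\eta,\xi$ are $\pi$-related and $\xi$ has a zero, then so does $\eta$.*

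*Proof.* Let $W'\to W$ be the canonical resolution. At each blow-up, the lifted field acts on the inverse image of the ideal of the center, which is a relatively ample line bundle. By Lemma 3.1 the lift of $\xi$ has a zero $w'\in W'$.

Let $Z'$ be the canonical resolution of the main component of $Z\times_WW'$. Then $\eta$ lifts to a field $\eta'$ on $Z'$. The morphism $\pi':Z'\to W'$ has smooth source and target and rationally connected general fiber. Therefore $R^1\pi'_*\mathcal O_{Z'}=0$, by [Ko, Theorem 7.1] applied to smooth compactifications.

Replace $W'$ by an affine neighborhood of $w'$, so that $H^1(Z',\mathcal O_{Z'})=0$. For a line bundle with transition functions $g_{ij}$, the obstruction to an operator $D$ as in Lemma 3.1 is the class of the cocycle $\eta'(g_{ij})/g_{ij}$ in this group. So Lemma 3.1 gives a zero of $\eta'$. Its image in $Z$ is a zero of $\eta$. ∎

A semiample line bundle need not descend to the base of the fibration it defines. We therefore regard that base as a stack.

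Let $L$ be semiample on a smooth projective variety $X$, and let $X\to Y$ be the associated morphism with connected fibers. Choose $m$ such that $L^m$ is the pullback of a very ample bundle on $Y$. For $0\ne s\in H^0(X,L^m)$, let $\tilde X_s$ be the étale $\mu_m$-cover of $\{s\ne0\}$ on which $s$ acquires an $m$-th root $\tau$. Thus $\tau$ trivializes $L$ on $\tilde X_s$. Put
$$U_s=\operatorname{Spec}H^0(\tilde X_s,\mathcal O).$$
This scheme is normal and finite over $\{s\neq 0\}\subset Y$.

The stacks $[U_s/\mu_m]$ glue to a proper Deligne–Mumford stack $\mathcal Y$ with coarse space $Y$; it is the stack-theoretic Proj of the section ring of $L$. There is a morphism $h:X\to\mathcal Y$ which over the chart $U_s$ is the projective morphism $\tilde X_s\to U_s$. We have $h_*\mathcal O_X=\mathcal O_{\mathcal Y}$ and $L=h^*\mathcal L$, where $\mathcal L^m$ descends to an ample bundle on $Y$.

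An $L$-vector field $v$ gives an ordinary vector field $v/\tau$ on $\tilde X_s$. This field acts on the global functions of $\tilde X_s$. Hence $v$ induces an $\mathcal L$-vector field $\bar v$ on $\mathcal Y$.

**Proposition 3.3.** *Let $L$ be a semiample line bundle on a smooth projective $n$-fold $X$. If $V\subset H^0(X,T_X\otimes L)$ is zero-free of dimension $k\ge2$, then $\kappa(X,L)\le n-k$.*

*Proof.* Suppose $\kappa(X,L)\ge n-k+1$. Let $\mathcal Y^\circ\subset\mathcal Y$ be the dense open substack over which $h$ is smooth. Fix a fiber $F$ of $h$ over a point of $\mathcal Y^\circ$. It is a smooth connected projective variety, and
$$\dim F\le k-1.$$
We shall find a nonzero $v\in V$ with a zero.

*Step 1: a variety on which the automorphisms of $F$ act.* Fix an ample bundle $H$ on $X$. It polarizes every fiber $X_y$ of $h$. Let $G$ be the algebraic group of automorphisms of $F$ that preserve the numerical class of $H$. Choose points $x_1,\dots,x_r\in F$, with $r\ge1$, whose common stabilizer in $G$ is trivial.

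Let $X^{[r]}$ be the $r$-fold fiber product of $X$ over $\mathcal Y$. It is finite over $X^r$, so it is a projective scheme. On each chart the field $v/\tau$ acts diagonally on the fiber product. In this way each $v\in V$ gives a vector field on $X^{[r]}$, twisted by the pullback of $\mathcal L$.

Let $I$ parametrize the pairs $(y,\varphi)$, where $y\in\mathcal Y^\circ$ and $\varphi:F\to X_y$ is an isomorphism preserving the numerical class of $H$. The graphs of these isomorphisms have a fixed Hilbert polynomial, so $I$ is of finite type. It is nonempty. It has no nontrivial stabilizers, because the stabilizer of $y$ acts freely on $X_y$. The evaluation map
$$e:I\to X^{[r]},\qquad (y,\varphi)\mapsto(\varphi(x_1),\dots,\varphi(x_r)),$$
is separated and injective. In particular $I$ is a scheme. The group $G$ acts on $I$ by precomposition, with finite stabilizers, and its orbits are the fibers of $I\to Y$.

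For small time, the flow of $v/\tau$ carries a smooth fiber of $\tilde X_s\to U_s$ isomorphically onto a smooth fiber. It preserves the cohomology class of $H$. So the diagonal flow keeps each point of $e(I)$ inside $e(I)$ for small time. Consequently the fields in $V$ are tangent to the closure of $e(I)$, and to each of its irreducible components.

Choose one such component and let $Z$ be its canonical resolution. Then $Z$ is birational to an irreducible component $I_1$ of $I_{\rm red}$. Let $q:Z\to X$ be the first projection, and put $L_Z=q^*L$. Every $v\in V$ lifts to an $L_Z$-vector field $v_Z$ that is $q$-related to $v$. It suffices to find a zero of some $v_Z$ with $v\neq0$.

*Step 2: a map to an abelian variety.* Let $G^0$ be the identity component of $G$, and let $G_{\rm aff}$ be its largest connected affine subgroup. By Chevalley's theorem $G^0/G_{\rm aff}$ is an abelian variety.

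We use the Nishi–Matsumura theorem [Ma], [Br]: if $G^0$ acts with finite kernel on a smooth variety, then the induced homomorphism from $G^0/G_{\rm aff}$ to the Albanese variety has finite kernel. Applied to $F$, it shows that the Albanese image of an orbit has dimension $a:=\dim G^0/G_{\rm aff}$. Hence
$$a\le\dim F\le k-1.\tag{2}$$
Now apply it to the smooth locus of $I_1$, whose Albanese variety is that of $Z$. By Poincaré reducibility we obtain a morphism $\alpha:Z\to A$ to an abelian variety of dimension $a$. On the smooth locus of $I_1$ this map is equivariant, with $G^0$ acting by translations through an isogeny $G^0/G_{\rm aff}\to A$.

Let $Z\to\mathcal Y_Z\to Y_Z$ be the morphisms attached to the semiample bundle $L_Z$. Then $Z\to Y_Z\to Y$ is the Stein factorization of $Z\to Y$. So a general fiber of $Z\to Y_Z$ is birational to one $G^0$-orbit. It follows that
$$Z\to A\times Y_Z\tag{3}$$
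is surjective, and that each component of its general fiber is birational to a $G_{\rm aff}$-orbit. These components are smooth, projective and unirational. In particular they are rationally connected and simply connected.

*Step 3: a zero on $A\times\mathcal Y_Z$.* Write $\mathcal L_Z$ for the line bundle on $\mathcal Y_Z$ that pulls back to $L_Z$. Let $\bar v_Z$ be the induced $\mathcal L_Z$-vector field. Choose a basis $\theta_1,\dots,\theta_a$ of the holomorphic 1-forms on $A$, and put
$$\sigma_i(v)=\langle\alpha^*\theta_i,v_Z\rangle\in H^0(Z,L_Z)=H^0(\mathcal Y_Z,\mathcal L_Z).$$
We claim that there are $0\ne v\in V$ and $y\in\mathcal Y_Z$ with
$$\bar v_Z(y)=0,\qquad\sigma_1(v)(y)=\dots=\sigma_a(v)(y)=0.\tag{4}$$

Among the nonempty reduced closed substacks of $\mathcal Y_Z$ to which all the $\bar v_Z$ are tangent, choose a minimal one, $\mathcal S$. The fields are also tangent to its components and its singular locus. So $\mathcal S$ is irreducible and smooth, say of dimension $d$. Let $P$ be the projective space of lines in $V$, and let
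$$\Gamma=\{(y,[v])\in\mathcal S\times P:\ \bar v_Z(y)=0\}.$$

The set $\Gamma$ is nonempty. This is clear if $d=0$. If $d>0$ and $\Gamma$ were empty, then $V$ would be zero-free on $\mathcal S$. Proposition 2.1, applied to a two-dimensional subspace of $V$, would give $c_1(\mathcal L_Z|_{\mathcal S})^d=0$. This is impossible, since a power of $\mathcal L_Z$ descends to an ample bundle.

Now $\Gamma$ is the zero locus of a section of a bundle of rank $d$ on $\mathcal S\times P$. Therefore $\dim\Gamma\ge k-1$, and so $\dim\Gamma\ge a$ by (2). Each $\sigma_i$ is linear in $v$, so it is a section of $\mathcal L_Z\boxtimes\mathcal O_P(1)$. A power of this bundle descends to an ample bundle on $Y_Z\times P$. Hence $\sigma_1,\dots,\sigma_a$ have a common zero on $\Gamma$. This proves (4).

*Step 4: lifting the zero.* Choose a chart of $\mathcal Y_Z$ with a point $u$ over $y$. Let $U$ be the connected component of the chart containing $u$. Let $\tilde Z\to U$ be the corresponding base change of $Z$; it is étale over $Z$, and it carries a trivialization $\tau$ of $L_Z$. Take the Stein factorization
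$$\tilde Z\xrightarrow{\ \pi\ }W\longrightarrow A\times U .$$
Both maps are surjective. The general fiber of $\pi$ is a connected étale cover of a component of a general fiber of (3). So it is rationally connected.

The field $\eta=v_Z/\tau$ descends to a field $\xi$ on $W$, because $\pi_*\mathcal O_{\tilde Z}=\mathcal O_W$. Both fields are related to the field
$$\sum_{i=1}^a\frac{\sigma_i(v)}{\tau}\,\partial_i+\frac{\bar v_Z}{\tau}$$
on $A\times U$, where the $\partial_i$ are dual to the $\theta_i$. By (4) this last field vanishes at $(0,u)$.

So $\xi$ is tangent to the finite nonempty fiber of $W$ over $(0,u)$, and therefore vanishes at each of its points. By Lemma 3.2, $\eta$ has a zero. Its image in $X$ is a zero of $v$, a contradiction. ∎

*Proof of Theorem 2.* Suppose $\kappa(X)\ge n-k+1$. By Theorem 1, $K_X$ is nef and its numerical dimension is at most $n-k+1$. The numerical dimension is never smaller than the Kodaira dimension, so the two are equal. By Kawamata's theorem [K, Theorem 1.1], a nef canonical bundle with this property is semiample. Proposition 3.3 with $L=K_X$ now gives $\kappa(X)\le n-k$, a contradiction. Sharpness is shown in Example 4.1. ∎

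The second identity of Theorem 1 describes the extremal varieties.

**Corollary 3.4.** *In Theorem 2, suppose that $\kappa(X)=n-k$ and that $K_X$ is semiample. Then the general fiber $F$ of the Iitaka fibration is an étale quotient of an abelian variety.*

*Proof.* The class of $F$ is a positive multiple of $K_X^{n-k}$, and its normal bundle is trivial. Hence $c_1(F)=0$ in real cohomology, and $c_2(F)\cdot H^{k-2}=0$ for ample $H$ by Theorem 1. These two conditions characterize étale quotients of tori [Y]. ∎

## §4 $(n-1)$-forms on varieties of general type

We first justify the remarks made in §1 about Statement $(p,k)$.

**Example 4.1.** Let $Y$ be a smooth $d$-dimensional subvariety of an abelian variety with $K_Y$ ample. Let $A$ be an abelian variety of dimension $n-d$, and put $X=Y\times A$. Then $\kappa(X)=d$, and $\Omega_X^p$ is the pullback of a globally generated bundle of rank $\binom np$ on $Y$. By a dimension count on $Y$, a general space of $\binom np-d$ sections is zero-free.

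Taking $p=n-1$ and $d=n-k$ shows that Theorem 2 is sharp. For $2\le p\le n-2$ we have $\binom np\ge n+1$, so the choice $d=n-k+1$ violates Statement $(p,k)$.

**Example 4.2** (Campana–Peternell [CP] for $n=3$). Let $n=2m+1$, and let $X$ be a smooth ample divisor in a projective manifold with a holomorphic symplectic form $\sigma$. Then $K_X$ is ample. A symplectic form has rank $2m$ on every hyperplane, so $\sigma^m|_X$ vanishes nowhere. Thus the hypothesis $k\ge2$ cannot be dropped in odd dimensions.

*Proof of Theorem 3.* In both cases $K_X$ is ample. This is clear for Picard number one. If $\Omega_X^1$ is nef, then $K_X$ is nef and big and $X$ contains no rational curve, so the morphism to the canonical model contracts nothing. Yau's inequality [Y] therefore gives
$$c_2(X)K_X^{n-2}\ge\frac{n}{2(n+1)}K_X^n>0.\tag{5}$$
Assume that some $(n-1)$-form has no zero.

*Case I: $\Omega_X^1$ is nef.* Write $e_i=c_i(\Omega_X^1)$. For a partition $\lambda$ of $n$, let $s_\lambda$ be the Schur number of $\Omega_X^1$, with the convention that a single column gives $e_n$. All $s_\lambda$ are nonnegative, by [DPS, Theorem 2.5]. Our assumption gives
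$$0=c_n(T_X\otimes K_X)=\sum_{i=0}^n(-1)^ie_ie_1^{n-i}.$$

By Pieri's rule, the coefficient of $s_\lambda$ in $e_ie_1^{n-i}$ counts the standard tableaux of shape $\lambda$ whose first column begins with $1,\dots,i$. For a given tableau let $r$ be the largest such $i$. The tableau contributes $\sum_{i=0}^r(-1)^i$ to the alternating sum. This is $1$ if $r$ is even and $0$ if $r$ is odd. (The tableaux with $r$ even are known in combinatorics as desarrangement tableaux.)

Every shape with at least two rows has a tableau with $r$ even. For a single column, $r=n$. For any other such shape, put $1,2$ in the first column and $3$ in the first row. Hence $s_\lambda=0$ for every shape with at least two rows. These are the only shapes that occur in $e_2e_1^{n-2}$, so $c_2(X)K_X^{n-2}=0$. This contradicts (5).

*Case II: $n=4$ and the Picard number is one.* Let $N=T_X/K_X^{-1}$ be the normal bundle of the foliation defined by the form. It has rank three, and $c_2(N)=c_2(X)$. As in the proof of Proposition 2.1, the class $c_2(N)^2$ comes from $H^4(X,\bigwedge^4N^*)=0$. So $c_2(X)^2=0$.

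Write the Lefschetz decomposition with respect to $K_X$ as
$$c_2(X)=bK_X^2+K_X\beta+\gamma,$$
with $\beta$ and $\gamma$ primitive rational classes of types $(1,1)$ and $(2,2)$. Since the Picard number is one, $\beta=0$. By (5) we have $b>0$, and the Hodge–Riemann relations give $\gamma^2\ge0$. Therefore $c_2(X)^2=b^2K_X^4+\gamma^2>0$, a contradiction. ∎
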